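\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem~\ref{thm:hard}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\yes}{$\checkmark$}
\newcommand{\no}{$\times$}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Combining Consistency, Justified Representation,\\ and D'Hondt Is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proportional Approval Voting (PAV) elects a committee from approval ballots. It provides justified representation (JR), it agrees with the D'Hondt method when voters vote for party lists, and it is consistent: a committee that wins in two electorates also wins in their union. However, PAV is NP-hard to compute.

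Recent work has shown that consistent and proportional rules can be efficient if they are allowed to treat candidates asymmetrically. One such rule satisfies JR, another extends D'Hondt, and it was left open whether one rule can do both. We prove that this is impossible unless $\mathrm{P}=\mathrm{NP}$. Our result assumes neither neutrality nor continuity, and it holds even if no voter approves more than two candidates.

The main step is a rigidity theorem. If a consistent rule satisfies JR and elects the most popular candidates whenever everyone votes for a single candidate, then its winning regions are those of a score maximizer. From this we deduce that every rule with the three properties can be used to find maximum independent sets.
\end{abstract}

\section{Introduction}

In an approval-based committee election, each of $n$ voters approves some candidates, and $k$ candidates are elected. The oldest proportional rule for this task is Thiele's Proportional Approval Voting (PAV). It maximizes a total score, to which a voter who approves $u$ members of the committee contributes $1+\frac12+\dots+\frac1u$. Three of its properties concern us here.

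(1) \emph{Justified representation (JR).} No group of $n/k$ voters who agree on a candidate is left entirely unrepresented.

(2) \emph{Agreement with D'Hondt.} If the ballots describe disjoint parties, then seats are divided according to the D'Hondt method, which is used for many parliaments.

(3) \emph{Consistency.} If two electorates agree on some winning committees, then exactly those committees win when the electorates vote together.

\medskip
The drawback of PAV is that it is NP-hard to compute. The usual efficient substitutes, such as Phragm\'en's sequential rule, keep the first two properties and lose the third.

One way to recover consistency is to give up \emph{neutrality}, the requirement that the names of candidates play no role. Fix an order of the candidates and consider two rules. Under the \emph{harmonic points rule}, each voter gives $1/j$ points to the $j$th candidate that she approves, and the $k$ candidates with the most points win. The \emph{scanning rule} goes through the candidates in order. It elects a candidate if at least $n/k$ of the candidate's supporters are still unrepresented, or if all remaining candidates are needed to fill the committee. Both rules run in polynomial time, and both are consistent because a given committee wins exactly when certain linear inequalities hold.

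The harmonic points rule extends D'Hondt but fails JR. For example, with $k=3$, alphabetical order, and the six ballots
\[
\{a,z\},\quad \{b,z\},\quad \{c\},\quad \{d\},\quad \{e\},\quad \{c,d,e\},
\]
it elects $\{c,d,e\}$ and ignores the two supporters of $z$. The scanning rule satisfies JR but does not extend D'Hondt: with $k=1$ and ballots $\{a\},\{a\},\{b\}$, it elects $b$. As Table~\ref{tbl:rules} shows, any three of the four desiderata can be obtained. In this paper, we show that all four cannot.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\toprule
& Consistent & JR & Extends D'Hondt & Polynomial time\\
\midrule
PAV & \yes & \yes & \yes & \no\\
Sequential Phragm\'en & \no & \yes & \yes & \yes\\
Harmonic points rule & \yes & \no & \yes & \yes\\
Scanning rule & \yes & \yes & \no & \yes\\
\bottomrule
\end{tabular}
\caption{Each rule misses one property. Unless $\mathrm{P}=\mathrm{NP}$, this is unavoidable.}
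\label{tbl:rules}
\end{table}

\medskip\noindent
\textbf{Earlier work.}\:
\citet{smith1973} and \citet{young1975} characterized scoring rules using consistency, by observing that winning regions are convex and separating them with hyperplanes. \citet{myerson1995} extended the method to general ballots. \citet{lackner2021} brought it to committee elections, and characterized PAV by symmetry, consistency, continuity, and D'Hondt proportionality; see also \citet{dong2024}. These characterizations use neutrality to fit the separating hyperplanes together. JR is due to \citet{aziz2017}, the hardness of PAV was proved by \citet{aziz2015} and \citet{skowron2016}, and Phragm\'en's rules are analyzed by \citet{brill2024}. \citet{dong2026} proved a hardness result of the same form as ours, for rules that satisfy JR and Pareto optimality.

The closest work is the recent paper \emph{Consistent and Proportional Approval-Based Multiwinner Rules} \citep{cp2026}. It establishes computational barriers for consistent rules under weak forms of proportionality and neutrality. It also shows that without neutrality, there are polynomial-time consistent rules that extend D'Hondt, and ones that satisfy JR. The two rules above serve only to illustrate this finding. The paper then asks whether a non-neutral, polynomial-time, consistent rule can satisfy proportional justified representation (PJR), or extended justified representation (EJR), or both JR and D'Hondt extension.

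\medskip\noindent
\textbf{Our results.}\:
We answer the last of these three questions in the negative.

\begin{maintheorem}
Let $f$ be a consistent rule that satisfies JR and extends D'Hondt. Then finding a winning committee of $f$ is NP-hard, even if every voter approves at most two candidates.
\end{maintheorem}

Since PJR and EJR imply JR, the theorem also answers the other two questions for rules that extend D'Hondt. It does not answer them for other rules. Throughout, the D'Hondt condition covers parties of every size, as in the work of \citet{lackner2021}.

Our proof recovers a scoring function without using any symmetry between candidates. We fix part of the profile, and let the rest consist of voters who approve a single candidate. The winning regions then tile $\R^C$, where $C$ is the set of candidates. Our second result (Theorem~\ref{thm:rigid}) says that this tiling is rigid: the winner always maximizes the number of single-candidate votes for its members, plus a term that depends only on the committee and the fixed part of the profile. The result is similar in spirit to the theorem of \citet{roberts1979} on affine maximizers. Because we do not assume continuity, some committees may be unable to win, no matter how many single-candidate votes they receive. We use JR to show that there are few such committees, and our argument works around them.

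Once a scoring function is available, the two proportionality axioms bound it from opposite sides. The D'Hondt condition shows that no committee scores more than its PAV score, and JR shows that suitable committees score almost that much. This is enough to carry out a reduction from the independent set problem, which is also the problem that \citet{aziz2015} used for PAV.

\section{Preliminaries}

Let $C$ be a finite set of \emph{candidates}, and let $k<|C|$. A \emph{committee} is a set of $k$ candidates. We write $X+c$ for $X\cup\{c\}$ and $X-c$ for $X\setminus\{c\}$. The \emph{distance} between committees $W$ and $W'$ is $|W\setminus W'|$. For $v\in\R^C$ and $S\subseteq C$, let $v(S)=\sum_{c\in S}v_c$. We write $\one_S$ for the indicator vector of $S$, and abbreviate $\one=\one_C$ and $\one_c=\one_{\{c\}}$.

\paragraph{Profiles and rules.}
A \emph{ballot} is a non-empty subset of $C$, and a \emph{profile} $P$ is a finite non-empty multiset of ballots, so voters are anonymous. The number of voters is $|P|$, and $P+P'$ is the union of two profiles. A \emph{rule} $f$ assigns to each profile a non-empty set $f(P)$ of winning committees. For statements about complexity, a rule is defined for all $C$ and $k$, and the task is to output one winning committee.

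\paragraph{Axioms.}
A rule is \emph{consistent} if $f(P+P')=f(P)\cap f(P')$ whenever this intersection is non-empty. It satisfies \emph{JR} if for every $W\in f(P)$ and every candidate $c$, fewer than $|P|/k$ voters approve $c$ and no member of $W$.

In a \emph{party-list profile}, any two ballots are equal or disjoint. Each ballot $S$ is then a \emph{party}, and $n_S$ is its number of voters. A candidate approved by nobody forms a party with no voters. A rule \emph{extends D'Hondt} if in every party-list profile, each winning committee $W$ satisfies
\[
\frac{n_S}{|W\cap S|}\ \ge\ \frac{n_{S'}}{|W\cap S'|+1}
\qquad\text{for all parties $S,S'$ with $W\cap S\ne\emptyset$ and $S'\not\subseteq W$.}
\]
This leaves the rule free to decide which members of a party are elected.

\paragraph{Resolute rules.}
Call a rule \emph{admissible} if it is consistent, satisfies JR, extends D'Hondt, and always selects exactly one committee. For such a rule we write $f(P)=W$. Given any rule with the first three properties, we obtain an admissible rule by fixing an order of the committees and selecting the first winner.

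For an admissible rule, duplicating all voters does not change the outcome. We can therefore allow ballots to have non-negative rational multiplicities. The set of profiles in which a given committee wins is then closed under positive rational combinations. We identify $p\in\Q^C_{\ge0}$ with the profile in which the ballot $\{c\}$ has multiplicity $p_c$.

\section{From rules to tilings}

In this section, we translate the axioms into geometry. The \emph{recession cone} of a non-empty closed convex set $E$ consists of the vectors $v$ with $E+v\subseteq E$. If $E$ contains $p+tv$ for some $p$ and arbitrarily large $t$, then $v$ lies in this cone.

\begin{definition}
Let $\W$ be a set of committees. A \emph{tiling} is a family $(E_W)_{W\in\W}$ of polyhedra, called \emph{cells}, that cover $\R^C$ and have non-empty, pairwise disjoint interiors. Write $K_W$ for the recession cone of $E_W$. The tiling is \emph{proportional} if the following hold for all $W\in\W$.
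\begin{enumerate}
\item[(T1)] If $\min_{c\in W}v_c\ge\max_{c\notin W}v_c$, then $v\in K_W$.
\item[(T2)] If $v\in K_W$ is non-negative and $x\notin W$, then $v_x\le v(C)/k$.
\end{enumerate}
Committees outside $\W$ are called \emph{missing}.
\end{definition}

In a tiling, the cones $K_W$ cover $\R^C$, and an interior point of a cell lies in no other cell.

For an admissible rule $f$ and a profile $B$, let $\W_B=\{f(B+p):p\in\Q^C_{\ge0}\}$. These are the committees that can be made to win by adding single-candidate votes to $B$.

\begin{lemma}\label{lem:tiling}
Let $f$ be admissible. For each profile $B$ there is a proportional tiling $(E^B_W)_{W\in\W_B}$ such that:
\begin{enumerate}
\item[(a)] if $f(B+p)=W$, then $p\in E^B_W$;
\item[(b)] if $B=B_1+\dots+B_r$ and $W\in\W_{B_j}$ for all $j$, then $W\in\W_B$ and $E^{B_1}_W+\dots+E^{B_r}_W\subseteq E^B_W$.
\end{enumerate}
\end{lemma}

Convexity of the cells comes from consistency, (T1) from the D'Hondt condition for single-candidate parties, and (T2) from JR. The details are in Appendix~\ref{app:tiling}.

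\section{Rigidity of proportional tilings}

We now prove that the cells of a proportional tiling are determined by a score function. Throughout the section, we fix a proportional tiling and assume $k\ge11$.

A \emph{separator} from $W$ to $W'$, for distinct $W,W'\in\W$, is a non-zero $g\in\R^C$ such that $g\cdot p\ge g\cdot p'$ for all $p\in E_W$ and $p'\in E_{W'}$. Separators exist because the cells are convex with disjoint interiors. A separator is non-negative on $K_W$ and non-positive on $K_{W'}$.

By (T1), the cone $K_W$ contains $\pm\one$, the vectors $\one_c$ for $c\in W$, and the vectors $-\one_c$ for $c\notin W$. The same holds for $W'$. Hence $g(C)=0$, and $g_c$ is non-negative on $W\setminus W'$, non-positive on $W'\setminus W$, and zero elsewhere. We always scale $g$ so that
\[
g(W\setminus W')=1\qquad\text{and}\qquad g(W'\setminus W)=-1 .
\]

Call the pair $W,W'$ \emph{straight} if a positive multiple of $\one_W-\one_{W'}$ is a separator. In that case,
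\begin{equation}\label{eq:infinity}
v(W)\ge v(W')\qquad\text{for all }v\in K_W .
\end{equation}
By the sign pattern above, every pair at distance $1$ is straight. Our goal is to show that all pairs are.

\subsection{Missing committees are sparse}

\begin{lemma}\label{lem:missing}
(a) Every set of $k-1$ candidates is contained in a member of $\W$.
(b) If $T$ is a missing committee at distance $1$ from $W\in\W$, then $\one_T\in K_W$.
\end{lemma}

\begin{proof}
For (a), let $|X|=k-1$ and choose $W$ with $\one_X\in K_W$. By (T2), we have $X\subseteq W$.

For (b), write $T=X+t$ and $W=X+z$. For $0<\varepsilon<1/k$, let
\[
v=(1+\varepsilon)\one_X+(1-k\varepsilon)\one_t+\varepsilon\one_z ,
\]
so that $v(C)=k$. Choose $W'\in\W$ with $v\in K_{W'}$. By (T2), $W'=X+z'$ for some $z'$, and $z'\ne t$ because $T$ is missing. If $z'\ne z$, then $v(W')<v(W)$, which contradicts \eqref{eq:infinity} for a pair at distance $1$. Thus $v\in K_W$, and we let $\varepsilon\to0$.
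\end{proof}

The next lemma says that a candidate can replace all but two members of any committee in $\W$.

\begin{lemma}\label{lem:exchange}
Let $W\in\W$ and $x\notin W$. There are at most two candidates $y\in W$ such that $W-y+x$ is missing.
\end{lemma}

\begin{proof}
Let $J$ be the set of these candidates, and suppose that $|J|\ge3$. Let $Y=(W\setminus J)+x$, and let $\Sigma$ be the simplex with vertices $\one_{W-y+x}$ for $y\in J$. By Lemma~\ref{lem:missing}(b), we have $\Sigma\subseteq K_W$.

Each $v\in\Sigma$ equals $1$ on $Y$ and has $v(C)=k$. Since $|Y|<k$, condition (T2) shows that for $\varepsilon>0$, the vector $v+\varepsilon\one_Y$ can lie in $K_{W'}$ only if $Y\subseteq W'$. Letting $\varepsilon\to0$, we see that $\Sigma$ is covered by the cones $K_{W'}$ with $Y\subseteq W'$. These are finitely many closed convex sets, so those that meet $\Sigma$ in a set with non-empty interior relative to $\Sigma$ already cover it. Fix $y_1\in J$, put $T=W-y_1+x$, and choose one of the latter cones $K_{W'}$ with $\one_T\in K_{W'}$.

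Let $g$ be a separator from $W$ to $W'$. It vanishes on $\Sigma\cap K_{W'}$, and hence on all of $\Sigma$. Thus $1-g_y+g_x=0$ for every $y\in J$, so $g$ is constant on $J$. The constant is positive, because $W\setminus W'\subseteq J$ and $g(W\setminus W')=1$. It follows that $W'$ is disjoint from $J$. Write $Z=W'\setminus Y$.

Now fix $y_2\in J-y_1$, and let $J'=J\setminus\{y_1,y_2\}$ and $X=Y\cup J'=T-y_2$. Note that $J'\neq\emptyset$. Consider any $z$ such that $W''=X+z$ is in $\W$; one exists by Lemma~\ref{lem:missing}(a). Then $z\ne y_2$, and $W''\ne W'$. Let $h$ be a separator from $W''$ to $W'$. The vector $\one_T$ lies in $K_{W'}$ by our choice of $W'$, and in $K_{W''}$ by Lemma~\ref{lem:missing}(b). Therefore
\[
0=h(T)=h(J'),
\]
where we use that both committees contain $Y$ and neither contains $y_2$. Since $h(W''\setminus W')=1$, this forces $z\notin W'$.

This argument applies to every possible $z$, so $X+d$ is missing for all $d\in Z$. Finally, $W'\setminus W''=Z$, so some $d\in Z$ has $h_d<0$. Then $h(X+d)=h(J')+h_d<0$. But $\one_{X+d}\in K_{W''}$ by Lemma~\ref{lem:missing}(b), a contradiction.
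\end{proof}

\begin{lemma}\label{lem:connected}
(a) Suppose that $W=Y+y_1+y_2$ and $W'=Y+x_1+x_2$ are members of $\W$ at distance $2$. Then there is $c\in Y$ such that
\[
W-c+x_1,\qquad W-c+x_2,\qquad W'-c+y_1,\qquad W'-c+y_2
\]
all belong to $\W$.
(b) Any two members of $\W$ are joined by a path in $\W$ whose steps have distance $1$.
\end{lemma}

\begin{proof}
For (a), each of the four requirements excludes at most two choices of $c$ by Lemma~\ref{lem:exchange}, and $|Y|=k-2\ge9$. For (b), if $W$ and $W'$ have distance at least $3$, then Lemma~\ref{lem:exchange} provides a step from $W$ that reduces the distance. If they have distance $2$, we use the path $W$, $W-c+x_1$, $W'-c+y_1$, $W'$.
\end{proof}

\subsection{Straightening a pair}

For $v\in\R^C$, let $\W_v=\{U\in\W:v\in K_U\}$. These are the cells that remain visible when we move far in direction $v$. The following lemma shows that if the boundary between two of them were tilted, then it would contain a line that avoids all the others. This is impossible when there are enough other cells.

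\begin{lemma}\label{lem:slide}
Let $W,W'\in\W_v$ be distinct. Suppose that
\begin{enumerate}
\item[(i)] every other $U\in\W_v$ forms a straight pair with $W$ and with $W'$, and
\item[(ii)] the vectors $\one_U-\one_W$ for $U\in\W_v$ span a space of dimension at least $3$.
\end{enumerate}
Then the pair $W,W'$ is straight.
\end{lemma}

\begin{proof}
For $U\in\W_v$, let $F_U=E_U+\R v$. These polyhedra cover $\R^C$: for any $p$, some cell $E_U$ contains $p+tv$ for arbitrarily large $t$, and then $U\in\W_v$. A separator between two members of $\W_v$ is orthogonal to $v$, so it also separates the enlarged cells. Thus $(F_U)_{U\in\W_v}$ is a tiling with the same separators. We call $F_U$ a \emph{third cell} if $U\ne W,W'$.

Put $\Delta=\one_W-\one_{W'}$, and suppose that the pair is not straight. Then there are interior points $p\in F_W$ and $p'\in F_{W'}$ with $\Delta\cdot(p-p')<0$. Suppose that a point $q$ on the segment between them lies in a third cell $F_U$. By (i),
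\[
(\one_W-\one_U)\cdot(p-q)\ge0\qquad\text{and}\qquad(\one_U-\one_{W'})\cdot(q-p')\ge0 .
\]
Both $p-q$ and $q-p'$ are positive multiples of $p-p'$, so this gives $\Delta\cdot(p-p')\ge0$, a contradiction. Hence the segment contains a point $z\in F_W\cap F_{W'}$ that lies in no third cell.

Let $g$ be a separator from $W$ to $W'$, and let $H$ be the hyperplane through $z$ orthogonal to $g$. It contains $F_W\cap F_{W'}$. We observe the following.
\begin{quote}
$(*)$\quad If $q\in F_W\cap F_{W'}$ lies in no third cell, then all points of $H$ close to $q$ lie in $F_W\cap F_{W'}$.
\end{quote}
Indeed, a small ball around $q$ is covered by $F_W$ and $F_{W'}$, which are closed and lie on opposite sides of $H$.

The vector $g$ is not a positive multiple of $\Delta$ by assumption, and not a negative multiple because of its sign pattern. So $q\mapsto\Delta\cdot q$ is not constant on $H$. On the other hand, it is constant on $F_W\cap F_{W'}\cap F_U$ for each third cell $F_U$, since by (i) both $(\one_W-\one_U)\cdot q$ and $(\one_{W'}-\one_U)\cdot q$ are constant there. Using $(*)$, we move $z$ slightly within $F_W\cap F_{W'}$ so that $\Delta\cdot z$ differs from these finitely many constants.

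By (ii), there are $U\in\W_v$ and a vector $u$ orthogonal to $g$ and $\Delta$ such that $(\one_W-\one_U)\cdot u\ne0$. In particular, $U\ne W,W'$. The line $z+\R u$ lies in $H$, and $\Delta\cdot q$ is constant along it. Therefore, no point of the line that lies in $F_W\cap F_{W'}$ lies in a third cell. By $(*)$, the points of the line that lie in $F_W\cap F_{W'}$ form an open subset of the line. This subset is also closed and non-empty, so the whole line lies in $F_W$. But $(\one_W-\one_U)\cdot q$ is unbounded below on the line, and by (i) it is bounded below on $F_W$. This is a contradiction.
\end{proof}

\subsection{The rigidity theorem}

\begin{proposition}\label{prop:straight}
Every pair of distinct committees in $\W$ is straight.
\end{proposition}

\begin{proof}
We will apply Lemma~\ref{lem:slide} to directions of the form
\[
v=3\cdot\one_Y+\one_M,\qquad\text{where $Y\cap M=\emptyset$, \ $r=k-|Y|\ge2$, \ and \ $r\le|M|\le2r$.}
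\]
Since $v(C)/k<3$, condition (T2) shows that every $U\in\W_v$ contains $Y$. Call candidates in $C\setminus(Y\cup M)$ \emph{outsiders}, and call $U\in\W$ \emph{inner} if $Y\subseteq U\subseteq Y\cup M$. By (T1), all inner committees are in $\W_v$. In each application, we first show that members of $\W_v$ contain no outsiders, so that $\W_v$ is exactly the set of inner committees.

\smallskip
\textbf{Step 1: distance 2, except for squares.}
Let $W=Y+y_1+y_2$ and $W'=Y+x_1+x_2$. Call the four committees $Y+y_i+x_j$ the \emph{intermediates} of the pair. Two intermediates are \emph{opposite} if their intersection is $Y$. The pair is a \emph{square} if exactly two intermediates are missing and they are opposite. We show that all other pairs at distance $2$ are straight.

Let $g$ be a separator from $W$ to $W'$. If $Y+y_i+x_j$ is missing, its indicator vector lies in both $K_W$ and $K_{W'}$ by Lemma~\ref{lem:missing}(b), so $g_{y_i}+g_{x_j}=0$. Suppose that two intermediates that are not opposite are missing, say the two containing $y_1$. Then $g_{x_1}=g_{x_2}=-\frac12$ and $g_{y_1}=g_{y_2}=\frac12$, so the pair is straight.

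It remains to consider the case where at most one intermediate is missing. Take $M=\{y_1,y_2,x_1,x_2\}$, and let $U\in\W_v$. If $U$ has exactly one outsider, then it has distance $1$ from $W$ or $W'$, which contradicts \eqref{eq:infinity}. Suppose that $U=Y+z+z'$ has two outsiders. By \eqref{eq:infinity}, both $Y+z+y_1$ and $Y+z+y_2$ are missing. These are non-opposite intermediates of the pair $U,W$, so this pair is straight by the previous paragraph. As $v(W)>v(U)$, we again contradict \eqref{eq:infinity}.

Thus $\W_v$ consists of $W$, $W'$, and at least three intermediates. Each intermediate has distance $1$ from both $W$ and $W'$, and any three of them give linearly independent vectors $\one_U-\one_W$. Lemma~\ref{lem:slide} applies.

\smallskip
\textbf{Step 2: at most one outsider.}
We claim that \eqref{eq:infinity} holds for all pairs $W,W'$ at distance at most $2$. Only squares remain to be checked. In a square, the two intermediates $U_1,U_2\in\W$ satisfy $\one_{U_1}+\one_{U_2}=\one_W+\one_{W'}$. So the claim follows by adding the inequalities \eqref{eq:infinity} for the pairs $W,U_1$ and $W,U_2$.

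Consequently, for all $Y$ and $M$ as above, each $U\in\W_v$ has at most one outsider. Otherwise, remove two outsiders from $U$, add a candidate from $M\setminus U$, and complete the result to some $U'\in\W$ using Lemma~\ref{lem:missing}(a). Then $U'$ has distance at most $2$ from $U$, and $v(U')>v(U)$.

\smallskip
\textbf{Step 3: squares.}
Let $W=Y+y_1+y_2$ and $W'=Y+x_1+x_2$ form a square, and choose $c\in Y$ as in Lemma~\ref{lem:connected}(a). We use the direction $v$ given by $Y-c$ and $M=\{c,y_1,y_2,x_1,x_2\}$, for which $r=3$. If $U\in\W_v$ has exactly one outsider, then it shares a member of $M$ with $W$ or with $W'$. It then has distance at most $2$ from that committee and a smaller value of $v$, which contradicts Step~2. So $\W_v$ is the set of inner committees.

Apart from $W$ and $W'$, the inner committees are two intermediates and the four committees in Lemma~\ref{lem:connected}(a). The intermediates have distance $1$ from $W$ and $W'$. The committee $W-c+x_j$ has distance $1$ from $W$ and distance $2$ from $W'$. It does not form a square with $W'$, because $W'-c+y_1$ and $W'-c+y_2$ are non-opposite intermediates of this pair, and both are in $\W$. So it forms a straight pair with $W'$ by Step~1. The committees $W'-c+y_i$ are symmetric. This proves condition (i) of Lemma~\ref{lem:slide}. For condition (ii), take $W-c+x_1$, $W-c+x_2$, and one intermediate.

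\smallskip
\textbf{Step 4: larger distances.}
Let $W$ and $W'$ have distance $d\ge3$, and assume by induction that all pairs at smaller distance are straight. Take $Y=W\cap W'$ and $M=(W\cup W')\setminus Y$. If $U\in\W_v$ has exactly one outsider, then its distances to $W$ and $W'$ sum to $d+1$. One of them is less than $d$, which contradicts \eqref{eq:infinity}. By Step~2, $\W_v$ is therefore the set of inner committees.

Each inner committee other than $W$ and $W'$ has distance less than $d$ from both, which gives (i). By Lemma~\ref{lem:exchange}, for each $x\in W'\setminus W$ there is $y\in W\setminus W'$ with $W-y+x\in\W$. The resulting $d$ vectors $\one_x-\one_y$ are linearly independent, which gives (ii). Lemma~\ref{lem:slide} completes the induction.
\end{proof}

To obtain a score function, we use the theorem of \citet{saks2005} in the following form. Let $F$ map a convex subset of $\R^C$ to a finite set of vectors, and suppose that $(F(p)-F(p'))\cdot(p-p')\ge0$ for all $p,p'$. Then there is a real function $\varphi$ on the range of $F$ such that, for every $p$, the vector $F(p)$ maximizes $a\cdot p+\varphi(a)$ over all $a$ in the range.

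\begin{theorem}\label{thm:rigid}
For every proportional tiling with $k\ge11$, there is a function $\varphi:\W\to\R$ such that for all $W\in\W$,
\[
E_W=\{p\in\R^C:\ p(W)+\varphi(W)\ge p(W')+\varphi(W')\text{ for all }W'\in\W\}.
\]
\end{theorem}

\begin{proof}
For each $p$, choose a cell $E_W$ containing $p$ and set $F(p)=\one_W$. By Proposition~\ref{prop:straight}, the theorem of Saks and Yu applies. It gives $\varphi$ such that the interior of $E_W$, and hence all of $E_W$, lies in the polyhedron on the right-hand side. Conversely, at an interior point of that polyhedron, $W$ is the only maximizer, so the point lies in no cell other than $E_W$. Taking closures gives equality.
\end{proof}

\section{Hardness}

Let $f$ be admissible and $k\ge11$. By Lemma~\ref{lem:tiling} and Theorem~\ref{thm:rigid}, each profile $B$ has a function $\varphi_B:\W_B\to\R$ such that
\begin{equation}\label{eq:score}
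f(B+p)\ \text{ maximizes }\ p(W)+\varphi_B(W)\ \text{ over }W\in\W_B,\qquad\text{for all }p\in\Q^C_{\ge0}.
\end{equation}
We are free to add a constant to $\varphi_B$. In this section, we first compare $\varphi_B$ with the PAV score, and then give the reduction.

\subsection{Bounding the score}

The score is additive in the profile.

\begin{lemma}\label{lem:additive}
Let $B=B_1+\dots+B_r$, and let $R$ be a committee that lies in every $\W_{B_j}$. Normalize $\varphi_B$ and all $\varphi_{B_j}$ to vanish at $R$. Then each $W\in\W_B$ lies in every $\W_{B_j}$, and $\varphi_B(W)=\sum_j\varphi_{B_j}(W)$.
\end{lemma}

\begin{proof}
We have $R\in\W_B$ by Lemma~\ref{lem:tiling}(b), and the claim holds for $R$. By Lemma~\ref{lem:connected}(b), it suffices to show that the claim passes from $W$ to any $W'=W-y+x$ in $\W_B$.

Suppose that $W'\notin\W_{B_j}$ for some $j$. By Lemma~\ref{lem:missing}(b), the vector $\one_{W'}$ is in the recession cone of $E^{B_j}_W$. By Lemma~\ref{lem:tiling}(b), it is then in the recession cone of $E^B_W$. This contradicts \eqref{eq:infinity} for the pair $W,W'$ in $\W_B$. So $W'$ lies in every $\W_{B_j}$.

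For each $j$, choose $p^j$ with $p^j_x-p^j_y=\varphi_{B_j}(W)-\varphi_{B_j}(W')$ that is very large on $W\cap W'$ and very negative outside $W\cup W'$. By Theorem~\ref{thm:rigid}, it lies in $E^{B_j}_W\cap E^{B_j}_{W'}$. By Lemma~\ref{lem:tiling}(b), the sum $\sum_jp^j$ lies in $E^B_W\cap E^B_{W'}$. Thus $W$ and $W'$ have the same score at this point, which means that
\[
\varphi_B(W)-\varphi_B(W')=\sum_j(p^j_x-p^j_y)=\sum_j\bigl(\varphi_{B_j}(W)-\varphi_{B_j}(W')\bigr).\qedhere
\]
\end{proof}

Next, a ballot with two candidates contributes at most what it contributes under PAV. We identify a ballot $e$ with the profile in which one voter casts it.

\begin{lemma}\label{lem:pair}
Let $e$ be a ballot with two candidates, and let $R$ be a committee disjoint from $e$. Then $R\in\W_e$. If we normalize $\varphi_e(R)=0$, then for all $W\in\W_e$,
\[
\varphi_e(W)\le
\begin{cases}
0&\text{if }|W\cap e|=0,\\
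1&\text{if }|W\cap e|=1,\\
\tfrac32&\text{if }|W\cap e|=2.
\end{cases}
\]
\end{lemma}

\begin{proof}
For rational $\varepsilon>0$, let $p$ be $1+2\varepsilon$ on $R$, zero on $e$, and $1+\varepsilon$ elsewhere. Then $e+p$ is a party-list profile in which the D'Hondt condition forces $R$ to win. So $R\in\W_e$, and \eqref{eq:score} gives
\[
k(1+2\varepsilon)\ge p(W)+\varphi_e(W)\ge k-|W\cap e|+\varphi_e(W).
\]
Letting $\varepsilon\to0$, we obtain $\varphi_e(W)\le|W\cap e|$.

Now let $\theta\in(\frac12,1)$ be rational, and let $p$ be zero on $e$ and $\theta$ elsewhere. In the party-list profile $e+p$, the D'Hondt condition gives exactly one seat to $e$. So the winner has score at most $(k-1)\theta+1$, by the bound just proved. For $W\supseteq e$, it follows from \eqref{eq:score} that $(k-2)\theta+\varphi_e(W)\le(k-1)\theta+1$. Let $\theta\to\frac12$.
\end{proof}

\subsection{The reduction}

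Our reduction adds $k$ dummy candidates to the vertices of a graph, each with the same number $\lambda$ of votes. These put a price of $\lambda$ on every seat. We choose $k$ so large that the JR quota exceeds this price by at most one vote.

\begin{theorem}\label{thm:hard}
Let $f$ be a consistent rule that satisfies JR and extends D'Hondt. Then finding a winning committee of $f$ is NP-hard, even if every voter approves at most two candidates.
\end{theorem}

\begin{proof}
Let $G=(V,\mathcal E)$ be a graph with $\nu$ vertices and at least one edge. We construct a profile such that every winning committee reveals a maximum independent set of $G$. Set
\[
\gamma=\nu+1,\qquad \mu=2\gamma,\qquad \lambda=\mu\nu,\qquad k=\nu(\lambda+1)+\mu|\mathcal E| ,
\]
and note that $k\ge11$. The candidates are $C=V\cup R$, where $R$ is a set of $k$ dummies. Let $B$ contain $\mu$ copies of the ballot $e$ for each edge $e\in\mathcal E$. Our profile is $B+p$, where
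\[
p_c=\begin{cases}\lambda&\text{if }c\in R,\\ \lambda+\gamma-\mu\deg(c)&\text{if }c\in V.\end{cases}
\]
These numbers are positive integers, and the profile has polynomial size.

Let $\widehat W$ be any winning committee in $B+p$. Break the ties of $f$ according to an order of committees that starts with $\widehat W$. We may thus assume that $f$ is admissible and $f(B+p)=\widehat W$. The computation time of this refinement plays no role in the argument.

\smallskip
\textbf{Step 1: an upper bound from D'Hondt.}
For $S\subseteq V$, let $\iota(S)$ be the number of edges inside $S$. By Lemmas~\ref{lem:additive} and~\ref{lem:pair}, we have $R\in\W_B$, and after normalizing $\varphi_B(R)=0$, every $W\in\W_B$ with $W\cap V=S$ satisfies
\begin{equation}\label{eq:upper}
\varphi_B(W)\le\mu\sum_{c\in S}\deg(c)-\gamma\,\iota(S).
\end{equation}
In particular, for $\widehat S=\widehat W\cap V$,
\begin{equation}\label{eq:output}
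p(\widehat W)+\varphi_B(\widehat W)\le k\lambda+\gamma\bigl(|\widehat S|-\iota(\widehat S)\bigr).
\end{equation}

\smallskip
\textbf{Step 2: a lower bound from JR.}
Let $I$ be a maximum independent set. For the analysis only, consider the profile $B+p^*$, where
\[
p^*_c=\begin{cases}\lambda&\text{if }c\in R,\\ \lambda+1-\mu\deg(c)&\text{if }c\in I,\\ 0&\text{if }c\in V\setminus I.\end{cases}
\]
Let $W^*=f(B+p^*)$ and $S^*=W^*\cap V$. We claim that $S^*=I$. Comparing $W^*$ with $R$ by \eqref{eq:score}, and using \eqref{eq:upper} and $\lambda-\mu\deg(c)\ge\mu$, we get
\begin{equation}\label{eq:test}
k\lambda\ \le\ p^*(W^*)+\varphi_B(W^*)\ \le\ k\lambda+|S^*\cap I|-\mu\,|S^*\setminus I| .
\end{equation}
Since $|I|<\mu$, this shows that $S^*\subseteq I$.

The profile $B+p^*$ has at most $k\lambda+\nu(\lambda+1)+\mu|\mathcal E|=k(\lambda+1)$ voters, so the JR quota is at most $\lambda+1$. Each $c\in I$ is approved by exactly $\lambda+1$ voters. These voters approve only $c$ and neighbors of $c$, and no neighbor of $c$ is in $W^*$ because $S^*\subseteq I$. So JR forces $c\in W^*$, proving the claim.

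On $W^*$, the vectors $p$ and $p^*$ differ by $\gamma-1$ at each member of $I$ and agree elsewhere. The first inequality in \eqref{eq:test} therefore gives
\begin{equation}\label{eq:witness}
p(W^*)+\varphi_B(W^*)\ge k\lambda+(\gamma-1)|I| .
\end{equation}

\smallskip
\textbf{Step 3: reading off the solution.}
Since $W^*\in\W_B$, we can combine \eqref{eq:score}, \eqref{eq:output}, and \eqref{eq:witness} to obtain
\[
\gamma\bigl(|\widehat S|-\iota(\widehat S)\bigr)\ \ge\ (\gamma-1)|I|\ >\ \gamma\,(|I|-1),
\]
where the last step uses $|I|<\gamma$. By integrality, $|\widehat S|-\iota(\widehat S)\ge|I|$. Deleting one endpoint of each edge inside $\widehat S$ thus leaves a maximum independent set of $G$. Finding such a set is NP-hard \citep{karp1972}.
\end{proof}

The rules in Table~\ref{tbl:rules} show that none of the three axioms can be dropped from the theorem.

\begin{remark}
We used the D'Hondt condition only for profiles in which all parties have one candidate, except for at most one party with two. The proof also works if D'Hondt is replaced by any divisor method whose first two divisors satisfy $0<d_1<d_2$, such as Sainte-Lagu\"e. The bound $\frac32$ in Lemma~\ref{lem:pair} then becomes $1+d_1/d_2$, and in the reduction we take $\mu$ to be an integer with $(1-d_1/d_2)\mu\ge\gamma$.
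\end{remark}

\section{Conclusion and Future Work}

We have shown that the computational cost of PAV is shared by every rule that is consistent, satisfies JR, and extends D'Hondt. Giving up neutrality helps with either proportionality axiom alone, but not with both together.

It remains open whether a polynomial-time consistent rule can satisfy PJR or EJR without extending D'Hondt. Our rigidity theorem needs the rule to elect the most popular candidates when all ballots are singletons, which neither axiom implies. For the same reason, our proof does not cover the weaker version of the D'Hondt condition that applies only when every party has at least $k$ candidates. An intermediate question is whether the condition on singleton ballots, together with consistency and JR, already implies hardness. Theorem~\ref{thm:rigid} applies to such rules, so the main task is to find a substitute for Lemma~\ref{lem:pair}.

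\appendix
\section{Proof of Lemma~\ref{lem:tiling}}\label{app:tiling}

For $W\in\W_B$, let $X_W=\{p\in\Q^C_{\ge0}:f(B+p)=W\}$, and let $D_W$ be its closure in $\R^C$. By consistency, $X_W$ is closed under rational convex combinations. So the sets $D_W$ are convex, and they cover $\R^C_{\ge0}$.

If $v\in\Q^C_{\ge0}$ satisfies $\min_{c\in W}v_c>\max_{c\notin W}v_c$, then $f(v)=W$ by the D'Hondt condition, and thus $X_W+v\subseteq X_W$. Hence $D_W$ has non-empty interior. By taking limits, we also get $D_W+v\subseteq D_W$ for every real $v\ge0$ with $\min_{c\in W}v_c\ge\max_{c\notin W}v_c$. This includes all non-negative multiples of $\one$.

A rational interior point of $D_W$ lies inside a simplex with vertices in $X_W$. It is a rational convex combination of these vertices, so it belongs to $X_W$. Therefore the sets $D_W$ have disjoint interiors.

Define $E_W=E^B_W$ as the closure of $D_W+\R\one$. These sets are convex, cover $\R^C$, and satisfy (T1) and (a). The set $D_W+\R\one$ is the increasing union of the convex sets $D_W-t\one$ for $t\ge0$, so every interior point of $E_W$ is an interior point of $D_W-t\one$ for all large $t$. It follows that the sets $E_W$ also have disjoint interiors.

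To see that they are polyhedra, choose a separating hyperplane for each pair of sets, and let $\Pi_W$ be the intersection of the resulting closed half-spaces that contain $E_W$. The interior of $\Pi_W$ meets no other $E_{W'}$, so it is contained in $E_W$. Hence $E_W=\Pi_W$.

For (T2), let $v\in K_W$ be non-negative and let $x\notin W$. Choose an interior point $q$ of $E_W$ with positive coordinates. For every $t\ge0$, the point $q+tv$ is again interior and positive. By (a), all rational points $p$ near it satisfy $f(B+p)=W$. The $p_x$ voters with ballot $\{x\}$ are unrepresented, so JR gives $p_x<(p(C)+|B|)/k$. Passing to the limit,
\[
q_x+tv_x\le\frac{q(C)+t\,v(C)+|B|}{k}.
\]
Dividing by $t$ and letting $t\to\infty$ yields $v_x\le v(C)/k$.

Finally, for (b), if $f(B_j+p^j)=W$ for all $j$, then $f(B+\sum_jp^j)=W$ by consistency. Thus $W\in\W_B$. The inclusion of cells follows by adding multiples of $\one$ and taking closures. \qed

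\end{document}
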